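\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\En}{\mathsf{H}}
\newcommand{\en}{\mathsf{h}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rate}{s_{\mathrm{CNT}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\centerline{\LARGE \bf A Planckian bound on dynamical entropy}
\smallskip
\centerline{\LARGE \bf for monitored thermal systems}
\bigskip\bigskip

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\textbf{Abstract}
We first consider an arbitrary Gibbs state at temperature $T$, observed by
an arbitrary detector with $q$ outcomes. We show that in the steady state
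the Connes--Narnhofer--Thirring entropy of the record grows at a rate of at
most $2\pi(q-1)T$. This establishes, in the steady state, the Planckian
bound conjectured by Cao. We then turn to chains of Fermions and show that
both the dependence on $q$ and a condition of stationarity are necessary.
We also disprove the companion conjecture on the purification rate.
\bigskip

\section{Introduction}

We study how fast a thermal quantum system can reveal its initial condition
to a detector that keeps observing it. In classical mechanics this rate is
the Kolmogorov--Sinai entropy, and the temperature alone puts no limit on
it. A quantum system at temperature $T$ comes with the rate
$k_{\mathrm B}T/\hbar$, and one may ask whether information can be obtained
much faster than that. We put $\hbar=k_{\mathrm B}=1$.

Limits of this kind are called Planckian. The best known is the bound
$2\pi T$ on the growth exponent of out-of-time-order
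correlations~\cite{mss}. Others concern thermalisation and local
equilibration times~\cite{abi,qmd}.

For dynamical entropy the question was posed by Cao~\cite{cao}. He attached
to a record of $n$ measurements, taken at intervals $\tau$, a version $S_n$
of the entropy of Connes, Narnhofer and Thirring~\cite{cnt}. He conjectured
that its growth rate $\rate$ is at most a universal constant times $T$, for
any non-critical many-body system and for general observables and
measurement schemes. He made the same conjecture for the purification $J_n$,
the mean decrease of the von~Neumann entropy of the system.

Cao derived $\rate\lesssim0.57\,T$, numerically improved to $0.375\,T$, in
one situation: the continuous Gaussian measurement of a rescaled extensive
observable, whose fluctuations are those of a free Bose field. For local
observables he argued heuristically that the rate generically vanishes. To
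our knowledge no bound has been proved outside the Gaussian setting.

Our main result is that a detector with $q$ outcomes obeys, in the steady
state,
\begin{equation}
 \rate\le 2\pi(q-1)\,T.
\label{main}
\end{equation}
Nothing is assumed about the Hamiltonian, the strength or locality of the
measurement, or the interval $\tau$. Steady state means that the detector
was switched on at an unrecorded moment in the remote past. For a detector
switched on at a known moment, (\ref{main}) holds provided that the effect
of the first measurement on late outcomes dies out. For two outcomes the
constant is that of~\cite{mss}. We also obtain the bound $\sqrt6\,T$ for the
continuous Gaussian measurement of any bounded observable.

Three examples show how far the conjectures can hold. No constant
independent of $q$ is possible. A system that remembers when the detector
was switched on can have $\rate$ bounded away from zero as $T\to0$. Finally,
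the purification rate of a nearest-neighbour chain can stay bounded away
from zero as $T\to0$, even in the steady state. All three examples use
projective measurements of a single local observable.

Section~\ref{classical} contains an inequality for the entropy of a random
word. In Section~\ref{gibbs} we combine it with the analyticity of thermal
correlations to prove~(\ref{main}). Section~\ref{fermions} deals with free
Fermions and with the dependence on $q$, and Section~\ref{pump} with the
other two examples.

\section{Records in a classical context}
\label{classical}

Let $\Sigma$ be an alphabet of $q$ letters. We write $\En$ for the Shannon
entropy, with natural logarithms, and $\en(x):=-x\log x-(1-x)\log(1-x)$.

The entropy of a random word is at most the logarithmic loss of any rule
that predicts each letter from the preceding ones. A rule that sees the
whole word can of course do better. The following lemma says that it gains
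little if each of its predictions has to serve for many consecutive letters.
The proof uses prediction by exponential smoothing, for which other
redundancy bounds can be found in~\cite{mat}.

\begin{lemma}
\label{word}
 Let $\m=(m_1,\ldots,m_n)$ be a random word in $\Sigma^n$ and let
 $e_1,\ldots,e_n$ be strictly positive probability vectors on $\Sigma$,
 which may depend on all of $\m$. For $a>0$ and $\lambda:=\e^{-a}$,
 \begin{equation*}
  \En(\m)\le -\,\Ex\sum_{1\le s\le k\le n}(1-\lambda)\lambda^{k-s}
  \log e_k(m_s)+n(q-1)a+\frac{2+\log q}{a}.
 \end{equation*}
\end{lemma}

\begin{proof}
Let $p_0$ be the uniform vector and put
$p_k:=\lambda p_{k-1}+(1-\lambda)1_{m_k}$, where $1_m$ is the point mass
at $m$. As $\prod_kp_{k-1}(m_k)$ is a probability on $\Sigma^n$,
\begin{equation}
 \En(\m)\le-\,\Ex\sum_{k=1}^n\log p_{k-1}(m_k).
\label{w1}
\end{equation}
The quantity $\sum_m\log p_k(m)$ changes at step $k$ by
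\begin{equation*}
 -(q-1)a+\log p_k(m_k)-\log p_{k-1}(m_k).
\end{equation*}
It is maximal for the uniform vector, so these changes have a non-positive
sum and
\begin{equation}
 -\sum_{k=1}^n\log p_{k-1}(m_k)\le-\sum_{k=1}^n\log p_k(m_k)+n(q-1)a.
\label{w2}
\end{equation}
Next, $(1-\lambda)1_{m_k}=p_k-\lambda p_{k-1}$ gives
\begin{align*}
 -(1-\lambda)\log p_k(m_k)
 &=\En(p_k)+\lambda\sum_mp_{k-1}(m)\log p_k(m)\\
 &\le\En(p_k)-\lambda\En(p_{k-1}).
\end{align*}
Summing over $k$ and using $\En(p_n)\le\En(p_0)$, we find
\begin{equation}
 -\sum_{k=1}^n\log p_k(m_k)\le\sum_{k=1}^n\En(p_k).
\label{w3}
\end{equation}
Finally, $p_k$ is a mixture of $p_0$, with weight $\lambda^k$, and of the
normalisation of $\sum_{s\le k}(1-\lambda)\lambda^{k-s}1_{m_s}$. The entropy
of the second vector is at most its cross entropy with $e_k$. Hence
\begin{equation*}
 \En(p_k)\le-\sum_{s\le k}(1-\lambda)\lambda^{k-s}\log e_k(m_s)
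 +\lambda^k\log q+\en(\lambda^k).
\end{equation*}
The last two terms add up to at most $\e^{-ak}(\log q+1+ak)$. This decreases
with $k$ and has integral $(2+\log q)/a$ over $k\ge0$. Together
with~(\ref{w1})--(\ref{w3}) this proves the lemma.
\end{proof}

\section{Records of a Gibbs state}
\label{gibbs}

Let $H$ be a Hamiltonian on a finite dimensional Hilbert space, and put
\begin{equation*}
 \beta:=1/T,\qquad \rho:=\e^{-\beta H}/\tr\e^{-\beta H},\qquad
 \alpha_u(Y):=\e^{iuH}Y\e^{-iuH}.
\end{equation*}
None of our constants will depend on $H$ or on the dimension. For a positive
operator $\sigma$ we write $D(\sigma\|\rho):=\tr\sigma(\log\sigma-\log\rho)$.

A \emph{record} of length $n$ is a family of positive operators $E_\m$,
$\m\in\Sigma^n$, with sum $1$. The letter $m_s$ is thought of as being read
at time $s\tau$, and $E^s_m$ denotes the sum of the $E_\m$ with $m_s=m$. The
probability $P(\m)$ of a word and the density matrix $\rho_\m$ are defined by
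\begin{equation*}
 P(\m)\,\rho_\m:=\sqrt\rho\,E_\m\sqrt\rho .
\end{equation*}
Up to a transposition, $\rho_\m$ is the conditional state of an untouched
copy that purifies $\rho$. With $\sigma^s_m:=\sqrt\rho\,E^s_m\sqrt\rho$, the
quantities of~\cite{cao} are
\begin{equation*}
 S_n:=\En(\m)-\sum_{s=1}^n\Delta_s,\qquad
 \Delta_s:=-\sum_mD(\sigma^s_m\|\rho),\qquad
 J_n:=\Ex\,D(\rho_\m\|\rho).
\end{equation*}
The entropy defect $\Delta_s$ is the Shannon entropy of $m_s$ minus the
Holevo information that the copy holds about $m_s$. For a sequence of
systems of size $L$, the entropy rate is
\begin{equation*}
 \rate:=\limsup_{n\to\infty}\ \limsup_{L\to\infty}\ \frac{S_n}{n\tau}.
\end{equation*}

A detector is given by Kraus operators $K_m$ with $\sum_mK_m^*K_m=1$. Put
$\mathcal I_m(Y):=\alpha_\tau(K_m^*YK_m)$ and $\Lambda(Y):=\sum_mK_m^*YK_m$.
If the first measurement takes place at time $\tau$, we obtain the
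\emph{sharp record}
\begin{equation}
 E_\m=\mathcal I_{m_1}\circ\cdots\circ\mathcal I_{m_n}(1),
 \qquad E^{s+1}_m=\alpha_\tau\circ\Lambda(E^s_m).
\label{sharp}
\end{equation}
Suppose instead that the detector was switched on $j$ steps earlier, with
$j$ uniform in $\{0,\ldots,M-1\}$, and that neither $j$ nor the earlier
outcomes are kept. We then obtain the \emph{delayed record}
\begin{equation}
 \overline E_\m:=\frac1M\sum_{j=0}^{M-1}\alpha_{-j\tau}\circ
 (\alpha_\tau\circ\Lambda)^j(E_\m).
\label{delayed}
\end{equation}
We speak of the \emph{steady state} when $M\to\infty$.

The failure of a record to be stationary is measured by
\begin{equation*}
 \delta_s:=\sum_m\bigl\|\sqrt\rho\,\bigl(E^{s+1}_m-\alpha_\tau(E^s_m)\bigr)
 \sqrt\rho\,\bigr\|_1,\qquad
 \bar\delta_n:=\frac1n\sum_{s=1}^{n-1}\delta_s.
\end{equation*}
For the delayed record the sum over $j$ telescopes:
\begin{equation*}
 \overline E^{s+1}_m-\alpha_\tau(\overline E^s_m)
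 =\frac1M\bigl(\alpha_{(1-M)\tau}(E^{s+M}_m)-\alpha_\tau(E^s_m)\bigr).
\end{equation*}
Every delayed record therefore satisfies
\begin{equation}
 \bar\delta_n\le 2/M.
\label{steady}
\end{equation}
For the sharp record, $\delta_s$ compares $\Lambda(E^s_m)$ with $E^s_m$. It
is the effect of one unread measurement at time $0$ on the outcome at time
$s\tau$. We call the sharp records of a sequence of systems \emph{forgetful}
if $\lim_n\limsup_L\bar\delta_n=0$.

The temperature enters through the probability density
\begin{equation*}
 \phi(u):=\frac{\pi T}{2\cosh^2(\pi Tu)},\qquad u\in\mathbb R.
\end{equation*}
The next lemma is an instance of the interpolation argument that Junge,
Renner, Sutter, Wilde and Winter used to construct universal recovery
maps~\cite{jun}. It rests on Hirschman's form of the three lines
theorem~\cite{hir}.

\begin{lemma}
\label{strip}
 Let $E$ be strictly positive and $\sigma:=\sqrt\rho\,E\sqrt\rho$. For every
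 density matrix $\chi$,
 \begin{equation*}
  \tr\chi(\log\sigma-\log\rho)\le\int\dd u\,\phi(u)\,
  \log\tr\chi\,\alpha_u(E).
 \end{equation*}
\end{lemma}

\begin{proof}
The function $g(z):=\log\|\sigma^{z/2}\rho^{-z/2}\chi^{1/2}\|_2^2$ is
continuous and bounded on the strip $0\le\operatorname{Re}z\le1$, and
subharmonic inside. Its boundary values are
\begin{equation*}
 g(it)=0\qquad\text{and}\qquad g(1+it)=\log\tr\chi\,\alpha_{-\beta t/2}(E).
\end{equation*}
It lies below the Poisson integral of these values, so that for $0<x<1$
\begin{equation*}
 g(x)\le\int\dd t\,\frac{\sin\pi x}{2(\cosh\pi t+\cos\pi x)}\,g(1+it).
\end{equation*}
On the other hand $g(x)=x\tr\chi(\log\sigma-\log\rho)+O(x^2)$. Divide by
$x$, let $x\downarrow0$ and substitute $u=-\beta t/2$.
\end{proof}

Whatever the copy knows about one letter is thus spread out over a time of
order $\beta$. This is the situation of Lemma~\ref{word}, and the decay rate
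$2\pi T$ of $\phi$ fixes the value of $a$.

\begin{theorem}
\label{finite}
 Put $a:=2\pi T\tau$. For every Hamiltonian and every record on an alphabet
 of $q$ letters,
 \begin{equation*}
  \frac{S_n}{n}\le(q-1)a+2\sqrt{\frac{q\,\bar\delta_n}{a}}
  +\frac{2+\log q}{na}.
 \end{equation*}
\end{theorem}

\begin{proof}
Fix $\eta>0$ and consider the probability vectors
\begin{equation*}
 e_{s,u}(m):=\frac{\eta+\tr\rho_\m\,\alpha_u(E^s_m)}{1+q\eta},
\end{equation*}
which depend on the word $\m$. Operator monotonicity of the logarithm gives
\begin{equation*}
 D(\sigma^s_m\|\rho)\le\sum_{\m:\,m_s=m}P(\m)\,
 \tr\rho_\m\bigl(\log(\sigma^s_m+\eta\rho)-\log\rho\bigr).
\end{equation*}
Applying Lemma~\ref{strip} with $E=E^s_m+\eta$ and $\chi=\rho_\m$, we obtain
\begin{equation}
 \Delta_s\ge-q\eta-\Ex\int\dd u\,\phi(u)\log e_{s,u}(m_s).
\label{defect}
\end{equation}

Let $\lambda:=\e^{-a}$. Because $|(\log\phi)'|\le2\pi T$, the function
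\begin{equation*}
 \psi(u):=\frac{\phi(u)-\lambda\phi(u-\tau)}{1-\lambda}
\end{equation*}
is non-negative. It has integral $1$, and
$\phi(u)=\sum_{j\ge0}(1-\lambda)\lambda^j\psi(u-j\tau)$. We insert this
in~(\ref{defect}) and drop the terms with $s+j>n$, which are non-negative:
\begin{equation}
 \Delta_s\ge-q\eta-\int\dd v\,\psi(v)\ \Ex\sum_{j=0}^{n-s}
 (1-\lambda)\lambda^j\log e_{s,v+j\tau}(m_s).
\label{defect2}
\end{equation}

We next replace $e_{s,v+j\tau}$ by $e_{s+j,v}$. For Hermitian $Y$,
\begin{equation*}
 \Ex\,|\tr\rho_\m Y|=\sum_\m|\tr E_\m\sqrt\rho\,Y\sqrt\rho\,|
 \le\|\sqrt\rho\,Y\sqrt\rho\,\|_1 ,
\end{equation*}
and the right-hand side does not change when $Y$ is replaced by
$\alpha_v(Y)$. As $x\mapsto\log(\eta+x)$ has Lipschitz constant $1/\eta$ on
$[0,\infty)$,
\begin{align*}
 \Ex\,\bigl|\log e_{s,v+j\tau}(m_s)-\log e_{s+j,v}(m_s)\bigr|
 &\le\frac1\eta\sum_m\bigl\|\sqrt\rho\,\bigl(\alpha_{j\tau}(E^s_m)
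 -E^{s+j}_m\bigr)\sqrt\rho\,\bigr\|_1\\
 &\le\frac1\eta\sum_{i=s}^{s+j-1}\delta_i .
\end{align*}
When~(\ref{defect2}) is summed over $s$, each $\delta_i$ receives a weight
of at most $\sum_jj(1-\lambda)\lambda^j=\lambda/(1-\lambda)\le1/a$.
Therefore
\begin{equation*}
 \sum_{s=1}^n\Delta_s\ge-nq\eta-\frac{n\bar\delta_n}{a\eta}
 -\int\dd v\,\psi(v)\ \Ex\sum_{1\le s\le k\le n}(1-\lambda)\lambda^{k-s}
 \log e_{k,v}(m_s).
\end{equation*}
Lemma~\ref{word}, applied for each $v$, now yields
\begin{equation*}
 S_n\le n(q-1)a+\frac{2+\log q}{a}+nq\eta+\frac{n\bar\delta_n}{a\eta}.
\end{equation*}
It remains to take the infimum over $\eta$.
\end{proof}

In view of~(\ref{steady}) we have proved the following.

\begin{corollary}
\label{planck}
 Any detector with $q$ outcomes, acting on any sequence of systems at
 temperature $T$, satisfies
 \begin{equation*}
  \rate\le2\pi(q-1)\,T
 \end{equation*}
 in the steady state, whatever the order of the limits in $L$, $M$ and $n$.
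 The same bound holds for forgetful sharp records.
\end{corollary}

Two measurement schemes for an observable $Q$ are written down
in~\cite{cao}. The first is $K_\pm=(1\pm Q)/\sqrt{2(1+Q^2)}$, for which the
corollary gives $2\pi T$. The second has real outcomes,
\begin{equation}
 K_y:=(2\pi)^{-1/4}\exp\bigl(-(y-\sqrt\tau\,Q)^2/4\bigr),
\label{gauss}
\end{equation}
and becomes a continuous measurement as $\tau\to0$. Sums over outcomes are
then replaced by integrals, and $\En$ by the differential entropy. We
conclude this section with the bound for this scheme. Its proof uses the
norm
\begin{equation*}
 \|Y\|_\rho^2:=\tr\sqrt\rho\,Y^*\sqrt\rho\,Y
 =\sum_{i,j}\sqrt{\rho_i\rho_j}\,|Y_{ij}|^2,
\end{equation*}
written here in an eigenbasis of $H$, and the smaller norm
\begin{equation*}
 \|Y\|_*^2:=\sum_{i,j}\sqrt{\rho_i\rho_j}\,|Y_{ij}|^2\,
 \frac{\beta\omega_{ij}/2}{\sinh(\beta\omega_{ij}/2)},
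\end{equation*}
where the $\omega_{ij}$ are the Bohr frequencies. That $\|\cdot\|_*$ governs
the Holevo information of a weak measurement was shown by Garratt and
McGinley~\cite{gm}.

\begin{theorem}
\label{gaussian}
 Let $\epsilon:=\sqrt\tau\,\|Q\|\le1$ and $b:=\sqrt{24}\,T\tau$. There is an
 absolute constant $C$ such that the sharp and the delayed records
 of~(\ref{gauss}) satisfy
 \begin{equation*}
  \frac{S_n}{n}\le\frac{\e^b-1}{2}(1+\epsilon^2)+C\epsilon^3
  +\frac1b\Bigl(\frac1n+2\bar\delta_n^{1/4}\Bigr).
 \end{equation*}
 If $\|Q\|$ is bounded uniformly in $L$, then
 $\limsup_{\tau\to0}\rate\le\sqrt6\,T$, both in the steady state and for
 forgetful sharp records.
\end{theorem}

\begin{proof}
Let $\gamma$ be the standard normal density. For both records there are
unital positive maps $\Phi_s$ such that $E^s_y=\gamma(y)(1+X_s(y))$ with
\begin{equation*}
 1+X_s(y)=\Phi_s\bigl(\exp(\sqrt\tau\,yQ-\tau Q^2/2)\bigr).
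\end{equation*}
Put $A_s:=\int\dd y\,yE^s_y=\sqrt\tau\,\Phi_s(Q)$. Then $\|A_s\|\le\epsilon$
and
\begin{equation}
 1+X_s(y)\ge\e^{-\epsilon(1+|y|)},\qquad
 \|X_s(y)-yA_s\|\le\epsilon^2(1+|y|)^2\e^{1+|y|}.
\label{expand}
\end{equation}
The definition of $S_n$ can be rewritten as
\begin{equation}
 S_n=\sum_{s=1}^n\int\dd y\,\gamma(y)\,
 D\bigl(\rho+\sqrt\rho\,X_s(y)\sqrt\rho\,\big\|\,\rho\bigr)
 -D(P\|\gamma^{\otimes n}).
\label{split}
\end{equation}

We first bound the integrals. For $Y=\sqrt\rho\,X\sqrt\rho$,
\begin{equation*}
 \frac{\dd^2}{\dd u^2}D(\rho+uY\|\rho)
 =\int_0^\infty\dd v\,\tr\bigl(Y(\rho+uY+v)^{-1}\bigr)^2 .
\end{equation*}
At $u=0$ this equals $\|X\|_*^2$. If $1+X\ge c$ with $0<c\le1$, then
$\rho+uY\ge c\rho$ for $0\le u\le1$, and the second derivative is at most
$\|X\|_*^2/c$. Hence $D(\rho+Y\|\rho)\le\tr Y+\|X\|_*^2/2c$. The linear term
disappears on integration against $\gamma$. By~(\ref{expand}) and
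$\|X\|_*\le\|X\|$, the $s$-th integral in~(\ref{split}) is at most
$\frac12\|A_s\|_*^2+C\epsilon^3$.

For the last term in~(\ref{split}), put $\lambda:=\e^{-b}$, $p_0:=0$ and
$p_k:=\lambda p_{k-1}+(1-\lambda)y_k$. Comparing $P$ with the probability
density $\prod_k\gamma(y_k-p_{k-1})$, we get
\begin{equation*}
 D(P\|\gamma^{\otimes n})
 \ge\Ex\sum_{k=1}^n\bigl(p_{k-1}y_k-\tfrac12p_{k-1}^2\bigr)
 \ge\frac1{2\lambda}\,\Ex\sum_{k=1}^n\bigl(p_k^2-(1-\lambda)y_k^2\bigr).
\end{equation*}
The second inequality follows by squaring the recursion and solving for
$p_{k-1}y_k$. We have $\Ex\,y_k^2\le1+\epsilon^2$ and, by the
Kadison--Schwarz inequality,
\begin{equation*}
 \Ex\,p_k^2\ge\tr\rho B_k^2\ge\|B_k\|_\rho^2,\qquad
 B_k:=\sum_{j=0}^{k-1}(1-\lambda)\lambda^jA_{k-j}.
\end{equation*}
The operator
$B_k':=\sum_{j\ge0}(1-\lambda)\lambda^j\alpha_{-j\tau}(A_k)$ satisfies
$\|B_k'\|_\rho\ge\|A_k\|_*$, because
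\begin{equation*}
 \frac{(1-\lambda)^2}{|1-\lambda\e^{i\omega\tau}|^2}
 \ge\frac1{1+\beta^2\omega^2/24}
 \ge\frac{\beta\omega/2}{\sinh(\beta\omega/2)}.
\end{equation*}
Since $B_k$ and $B_k'$ have norm at most $1$, we arrive at
\begin{equation*}
 S_n\le n\,\frac{\e^b-1}{2}(1+\epsilon^2)+Cn\epsilon^3
 +\sum_{k=1}^n\|B_k-B_k'\|_\rho .
\end{equation*}
Finally, let $G:=A_{s+1}-\alpha_\tau(A_s)$. The Cauchy--Schwarz inequality
in $y$ gives $\|\sqrt\rho\,G\sqrt\rho\,\|_1\le2\sqrt{\delta_s}$, and so
$\|G\|_\rho^2\le\|G\|\,\|\sqrt\rho\,G\sqrt\rho\,\|_1\le4\sqrt{\delta_s}$.
Counting weights as in the proof of Theorem~\ref{finite},
\begin{equation*}
 \sum_{k=1}^n\|B_k-B_k'\|_\rho
 \le\frac{\lambda}{1-\lambda}\Bigl(1+2\sum_{s<n}\delta_s^{1/4}\Bigr)
 \le\frac{1+2n\bar\delta_n^{1/4}}{b}.
 \qedhere
\end{equation*}
\end{proof}

\section{Monitoring a Fermion dynamics}
\label{fermions}

We first give two classes of systems whose sharp records are always
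forgetful. We denote by $\dd\Gamma(x)$ the second quantisation of a
one-particle operator $x$ on the antisymmetric Fock space, and by
$n_\varphi=a^*(\varphi)a(\varphi)$ the occupation number of a unit vector
$\varphi$. The proof uses the telescoping sum by which Alicki, Fannes,
Haegeman and Vanpeteghem compute the current into a trap~\cite{afhv}.

\begin{proposition}
\label{forget}
 The sharp record is forgetful in each of the following cases.
 \begin{itemize}
 \item[(i)] $H$ is arbitrary and $\Lambda$ is a positive semidefinite
  operator for the scalar product of $\|\cdot\|_\rho$. Then
  $\sum_s\delta_s^2\le q$.
 \item[(ii)] $H=\dd\Gamma(h)$ with $h$ arbitrary, and the detector is either
  a measurement $K_m=f_m(n_\varphi)$ with $f_m\ge0$, or the trap
  $K_0=1-n_\varphi$, $K_1=a(\varphi)$. Then $\sum_s\delta_s^2\le8$.
 \end{itemize}
\end{proposition}

\begin{proof}
Let $U$ be unitary and $0\le A\le1$ on some Hilbert space, and let
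$x_{s+1}=UAx_s$. As $(1-A)^2\le1-A^2$,
\begin{equation}
 \sum_s\|x_s-Ax_s\|^2\le\sum_s\bigl(\|x_s\|^2-\|x_{s+1}\|^2\bigr)
 \le\|x_1\|^2.
\label{telescope}
\end{equation}

In case~(i) we have $0\le\Lambda\le1$, because a unital positive map has
spectral radius $1$. Apply~(\ref{telescope}) to $x_s=E^s_m$, and use
$\|\sqrt\rho\,Y\sqrt\rho\,\|_1\le\|Y\|_\rho$ and
$\sum_m\|E^1_m\|_\rho^2\le1$.

In case~(ii) let $p$ be the projector on $\varphi$ and $p':=1-p$. Then
$\Lambda(\dd\Gamma(x))=\dd\Gamma(Ax)$, where $Ax=p'xp'$ for the trap and
\begin{equation*}
 Ax=pxp+p'xp'+r(pxp'+p'xp),\qquad r:=\sum_mf_m(0)f_m(1)\in[0,1],
\end{equation*}
for the measurement. In both cases $0\le A\le1$ on the Hilbert--Schmidt
operators, and $x-Ax$ has rank at most two. Moreover
$K_m^*K_m=c_m+c_m'n_\varphi$ with $\sum_m|c_m'|\le2$. Hence
$E^s_m=c_m+c_m'\,\dd\Gamma(x_s)$, where $x_1=Up$, $x_{s+1}=UAx_s$ and
$Ux:=\e^{i\tau h}x\e^{-i\tau h}$. Since $\|\dd\Gamma(x)\|\le\|x\|_1$, we get
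$\delta_s\le2\sqrt2\,\|x_s-Ax_s\|_2$, and~(\ref{telescope}) applies.

In both cases $\bar\delta_n=O(n^{-1/2})$ uniformly in the system.
\end{proof}

Our examples are built on one nearest-neighbour chain. Let $h_0$ be the
$L\times L$ Jacobi matrix with zero diagonal and off-diagonal entries
\begin{equation*}
 \frac\pi\tau\,\frac{j}{\sqrt{4j^2-1}}\,\sqrt{1-j^2/L^2},
 \qquad j=1,\ldots,L-1.
\end{equation*}
These entries are uniformly bounded and converge as $L\to\infty$. Up to a
scale they are the recurrence coefficients of the discrete Chebyshev
polynomials~\cite{gau}. The spectral measure of the first site $\varphi_0$
is therefore uniform on the points
\begin{equation*}
 \frac{2\pi}{L\tau}\Bigl(j-\frac{L-1}{2}\Bigr),\qquad j=0,\ldots,L-1 .
\end{equation*}
It follows that $\|h_0\|\le\pi/\tau$, that the vectors
$\varphi_k:=\e^{ik\tau h_0}\varphi_0$, $k=1,\ldots,L$, form an orthonormal
basis, and that $\varphi_L=\pm\varphi_0$. At every step a new orthogonal
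mode arrives at the first site.

\begin{proposition}
\label{lower}
 For every $T>0$ and every $q=2^k$ there are a short-range system and a
 projective measurement of a local observable with $q$ outcomes whose sharp
 records are forgetful and satisfy $\rate\ge0.15\,k\,T$.
\end{proposition}

\begin{proof}
Take $\tau=\pi\beta$ and $H=\dd\Gamma(h_0)$, and measure $n_{\varphi_0}$
projectively. For $n\le L$ the record is the joint measurement of the
commuting observables $n_{\varphi_1},\ldots,n_{\varphi_n}$, so
$\bar\delta_n=0$. The Gibbs state is quasi-free with symbol
$F=(1+\e^{\beta h_0})^{-1}$. Let $y$ be distributed according to the
spectral measure of $\beta h_0$ in $\varphi_0$. It is symmetric, and
$\Ex\,y^2\le1/3$.

The entropy $\En(\m)$ is at least the von~Neumann entropy of the $n$
measured modes. This equals $\tr\en(pFp)$, with $p$ the projector on their
span. By concavity of $\en$,
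\begin{equation*}
 \En(\m)\ge\tr p\,\en(F)=n\,\Ex\,\en\Bigl(\frac1{1+\e^y}\Bigr)
 \ge n\,\Ex\Bigl(\log2-\frac{y^2}{8}\Bigr).
\end{equation*}
For a projective measurement, $\Delta_s$ is the difference between the
von~Neumann entropies of $\Lambda(\rho)$ and $\rho$. The Gibbs variational
principle gives
\begin{equation*}
 \Delta_s\le\beta\tr\rho\,(\Lambda(H)-H)
 =-2\beta\langle\varphi_0,h_0F\varphi_0\rangle
 =\Ex\,y\tanh(y/2)\le\tfrac12\Ex\,y^2 .
\end{equation*}
Hence $S_n/n\tau\ge(\log2-5/24)\,T/\pi>0.15\,T$. Now place $k$ independent
chains side by side and measure $\sum_{j=1}^k2^jn^{(j)}_{\varphi_0}$. The
entropies add up.
\end{proof}

The linear dependence on $T$ in Corollary~\ref{planck} is therefore optimal,
and no constant can serve for all $q$. The best constant lies between
$0.15\lfloor\log_2q\rfloor$ and $2\pi(q-1)$. We do not determine it.

\section{Entropy carried by a particle current}
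\label{pump}

A measurement supplies energy, and can therefore drive a current even at
zero temperature. We now let such a current carry a degree of freedom that
costs no energy.

Consider two chains of $L$ sites, placed back to back so that their first
sites meet at a junction. Each site is either empty or holds one particle
with a colour in $\{1,\ldots,d\}$. A particle hops to an empty neighbouring
site of its own chain with the amplitudes of $h_0$. It has potential energy
$-2\pi/\tau$ in the left chain and $2\pi/\tau$ in the right one. This
defines a nearest-neighbour Hamiltonian $H$. From now on $\tau$ is fixed and
does not depend on $T$.

Particles cannot pass each other, so the word $w$ of colours, read from left
to right, is conserved. As in the Hubbard chain with infinite
repulsion~\cite{os}, the $N$-particle space factorises as
$\bigwedge^N\mathbb C^{2L}\otimes(\mathbb C^d)^{\otimes N}$, and
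\begin{equation*}
 H=\dd\Gamma\bigl((h_0-2\pi/\tau)\oplus(h_0+2\pi/\tau)\bigr)\otimes1 .
\end{equation*}
We use the basis labelled by $w$ and by the occupation numbers $(l_k,r_k)$
of the modes $\varphi_k$ of the left and right chain, with $k$ taken
modulo~$L$. Up to signs, $\e^{-i\tau H}$ permutes this basis by shifting
$k$. The pair $(l_0,r_0)$ describes the two sites at the junction.

Under the diagonal of $\rho$ in this basis, and given the occupation
numbers, the letters of $w$ are independent and uniform. The Fermions are
quasi-free, a level $E$ being occupied with probability
$(1+d^{-1}\e^{\beta E})^{-1}$. We call a pair \emph{bad} if it differs from
$(1,0)$. All levels are at most $-\pi/\tau$ on the left and at least
$\pi/\tau$ on the right. Each pair is therefore bad with probability at most
\begin{equation*}
 \theta:=2d\,\e^{-\pi\beta/\tau},
\end{equation*}
which tends to zero with $T$.

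Let $C$ be the colour at the junction if exactly one of its two sites is
occupied, and $0$ otherwise. It is diagonal in our basis: with
$N_{\mathrm l}$ particles on the left, it equals $w_{N_{\mathrm l}}$ for the
pair $(1,0)$ and $w_{N_{\mathrm l}+1}$ for the pair $(0,1)$. We shall
measure projectively an observable
\begin{equation*}
 Q:=(1+C)R .
\end{equation*}
Here $R$ is a Hermitian unitary at the junction that commutes with $C$, acts
trivially on $w$ and permutes the basis up to signs. It can move a lone
particle at the junction to the other side. In the second example it also
acts on an auxiliary register.

The spectral projectors of $Q$ are $\frac12(1\pm R)\Pi_c$, where $\Pi_c$
projects on $C=c$. If we keep only the colour $c_s:=|m_s|-1$ and ignore the
sign of the outcome, the measurement acts as
\begin{equation*}
 Y\mapsto\tfrac12\bigl(\Pi_cY\Pi_c+R\,\Pi_cY\Pi_cR\bigr).
\end{equation*}
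This map preserves diagonal operators. The colour record $\mathbf c$ is thus
produced by a classical process. A basis vector is drawn from the diagonal
of $\rho$. At step $s$ we apply $\e^{-i\tau H}$, read $C$, toss a fair coin
$\xi_s\in\{0,1\}$, and apply $R$ if $\xi_s=1$. For $s\le L$, the pair that
arrives at the junction at step $s$ has not been touched before.

Let $Z$ be the initial value of $(w,N_{\mathrm l})$, and let $\nu_n$ be the
net number of particles moved to the right during the $n$ recorded steps.

\begin{lemma}
\label{current}
 With this notation,
 \begin{equation*}
  \En(\mathbf c)\ge\Ex\max(\nu_n,0)\,\log d,\qquad
  J_n\ge\En(\mathbf c)-\En(\mathbf c\,|\,Z),\qquad
  \Delta_s\le\En(m_s\,|\,Z).
 \end{equation*}
\end{lemma}

\begin{proof}
Condition on everything except the letters of $w$. This fixes the motion of
the particles, and the letters remain independent and uniform. Every
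particle that crosses the junction has its colour read, which gives the
first inequality. The observable $Z$ commutes with $\rho$. Measuring it in
the states $\rho_\m$ therefore reproduces the joint law of $Z$ and $\m$, and
the other two inequalities follow from the monotonicity of relative entropy.
\end{proof}

In the first example, $R$ moves a lone particle at the junction to the other
side, and acts as the identity if both sites are empty or both are occupied.

\begin{theorem}
\label{purification}
 Let $d=5$. There are $c>0$ and $T_0>0$ such that, for $0<T\le T_0$ and
 $n+M\le L$, the delayed record satisfies
 \begin{equation*}
  J_n\ge c\,n\tau-\log(2M^2).
 \end{equation*}
 The purification rate is therefore at least $c$ for the sharp record
 $(M=1)$, and also in the steady state $(M=n)$. It obeys no Planckian bound.
\end{theorem}

\begin{proof}
Each step moves a particle to the right with probability at least
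$(1-\theta)/2$, and to the left with probability at most $\theta/2$. Hence
$\Ex\,\nu_n\ge n(1/2-\theta)$. Given $Z$, the word $\mathbf c$ is determined
by the delay, the net transfer during the delay, and the $n$ coins and $n$
pairs of the recorded steps. For $\theta\le1/2$ this gives
\begin{equation*}
 \En(\mathbf c\,|\,Z)\le\log(2M^2)
 +n\bigl(\log2+\en(\theta)+\theta\log3\bigr).
\end{equation*}
Insert both estimates in Lemma~\ref{current}. The coefficient of $n$ tends
to $\frac12\log\frac54>0$ as $T\to0$.
\end{proof}

To make $S_n$ large as well, the copy must know which letter is being read
at a given time. This requires a clock that is started by the detector and
regulates the current.

Fix $K:=40$. We add at the junction a register with basis $|z,x\rangle$,
where $z\ge0$ and $x$ are integers. Let $g$ be the permutation of the values
of $z$ that has, for every odd $k$, the cycle
\begin{equation*}
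 k\to2k\to4k\to\cdots\to2^{k+K}k\to k,
\end{equation*}
and fixes all other values. Let $o(z)$ be the least element of the orbit of
$z$. We keep the basis vectors with $o(z)\le L$ and $|x|\le L$, and add to
$H$ the term
\begin{equation*}
 H_g+\frac{2\pi}{\tau}\bigl(o(z)+|x|\bigr),\qquad\text{where}\quad
 0\le H_g<\frac{2\pi}{\tau}\quad\text{and}\quad\e^{-i\tau H_g}=g .
\end{equation*}
One time step acts on the register as $g$. The ground state is
$|0,0\rangle$, with a gap of at least $2\pi/\tau$. An orbit has at most
$o(z)+K+1$ elements, so the Gibbs weight of $|0,0\rangle$ tends to $1$ as
$T\to0$, uniformly in $L$.

Let $\ell(z)$ be the number of binary digits of $z$, with $\ell(0):=0$. For
every $x$ with $4x<\ell(z)$, let $W_z$ exchange the states
\begin{center}
 (counter $x$, a lone particle on the left site of the junction),\\
 (counter $x+1$, the same particle on the right site),
\end{center}
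and let it act as the identity on all other states. Define
\begin{equation*}
 R:=\sum_{z\ge0}\bigl(|2z+1\rangle\langle2z|+|2z\rangle\langle2z+1|\bigr)
 \otimes W_z ,
\end{equation*}
with the convention that $R$ fixes a basis vector whose partner has not been
kept. This $R$ has the properties required above.

\begin{theorem}
\label{clock}
 For $d$ large enough there are $c>0$ and $T_0>0$ such that the sharp
 records of this system satisfy $\rate\ge c$ for all $0<T\le T_0$.
\end{theorem}

\begin{proof}
Let $L\ge2^n$. We compare the classical process with an ideal one, driven by
the same coins and pairs, in which the register starts from $|0,0\rangle$
and $g$ always doubles $z$. In the ideal process $z_s=2z_{s-1}+\xi_s$, and
the cut-off $L$ plays no role. The two processes can differ only if the
register starts elsewhere, or if some odd value $k$ is followed by $k+K$
zero coins. This has probability at most $2^{-K}+o(1)$. Here and below,
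$o(1)$ refers to $T\to0$ at fixed $d$, uniformly in $n$ and $L$.

In the ideal process $\ell(z_s)=\max(s-\zeta,0)$, where $\zeta$ is the
number of initial zero coins. Consider the lag $u_s:=\ell(z_s)/4-x_s$. It
decreases only when it is positive, and then by at most $1$, so $u_s>-1$.
Its steps have size at most $5/4$. If $\chi_s$ indicates that the $s$-th
pair is bad, then
\begin{equation*}
 u_s-u_{s-1}\le\tfrac14-\xi_s+2\chi_s\qquad\text{whenever }u_{s-1}>0 .
\end{equation*}
Let $V$ vanish on the negative axis and satisfy $V'(u)=\min(u/K,1)$ for
$u\ge0$. As $V'$ has Lipschitz constant $1/K$,
\begin{equation*}
 V(u_s)-V(u_{s-1})\le V'(u_{s-1})\bigl(\tfrac14-\xi_s\bigr)+2\chi_s+1/K .
\end{equation*}
The coin $\xi_s$ is independent of $u_{s-1}$. Taking expectations and
summing, we obtain
\begin{equation}
 \Ex\,V(u_n)+\frac14\sum_{s=1}^n\Pb(u_{s-1}\ge K)\le n\,(2\theta+1/K).
\label{lag}
\end{equation}

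Since $u\le V(u)+K/2$ and $\Ex\,\zeta=1$, (\ref{lag}) gives
$\Ex\,x_n\ge n(1/4-2\theta-1/K)-K$. We have $x_n\le n$, and $\nu_n=x_n$
whenever the two processes agree. For small $T$, Lemma~\ref{current}
therefore yields
\begin{equation}
 \En(\m)\ge\En(\mathbf c)\ge(0.22\,n-40)\log d .
\label{gain}
\end{equation}

Call step $s$ regular if the two processes agree, $\zeta\le K$,
$u_{s-1}<K$, and the $s$-th pair is not bad. Let $\eta_s$ be the probability
that step $s$ is not regular. By~(\ref{lag}), for small $T$,
\begin{equation*}
 \frac1n\sum_{s=1}^n\eta_s\le\frac4K+2^{1-K}+o(1)\le0.11 .
\end{equation*}
At a regular step, $c_s$ is the letter of $w$ at position
$N_{\mathrm l}-x_{s-1}$, with $N_{\mathrm l}$ taken at its initial value, and
\begin{equation*}
 \frac{s-1}{4}-50<x_{s-1}<\frac{s-1}{4}+1 .
\end{equation*}
The outcome $m_s$ then belongs to a list of at most $102$ values determined
by $Z$. As there are at most $2d+2$ outcomes in all,
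\begin{equation*}
 \Delta_s\le\En(m_s\,|\,Z)\le\log2+\log102+\eta_s\log(2d+2).
\end{equation*}
Combining this with~(\ref{gain}), we find
\begin{equation*}
 \tau\,\rate\ge0.22\log d-0.11\log(2d+2)-\log204 ,
\end{equation*}
which is positive for large $d$.
\end{proof}

The forgetfulness of sharp records can therefore not be omitted from
Corollary~\ref{planck}, even for projective measurements and even if the
constant is allowed to depend on the system. Like an oscillator, the
register in this example becomes infinite dimensional as $L\to\infty$. We do
not know whether, on a lattice of uniformly bounded local dimension, the
sharp record of a local projective measurement is always forgetful. The
bound in the steady state does not depend on the answer.

\begin{thebibliography}{99}

\bibitem{abi}
P.~Abiuso, A.~Rolandi, J.~Calsamiglia, P.~Sekatski and M.~Perarnau-Llobet,
An information-theoretic proof of the Planckian bound for thermalization,
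arXiv:2506.19188.

\bibitem{afhv}
R.~Alicki, M.~Fannes, B.~Haegeman and D.~Vanpeteghem,
Coherent transport and dynamical entropy for Fermionic systems,
\emph{J.~Stat.\ Phys.} \textbf{113} (2003) 549--574.

\bibitem{cao}
X.~Cao, Planckian bound on quantum dynamical entropy, arXiv:2507.20914.

\bibitem{cnt}
A.~Connes, H.~Narnhofer and W.~Thirring,
Dynamical entropy of C*-algebras and von Neumann algebras,
\emph{Commun.\ Math.\ Phys.} \textbf{112} (1987) 691--719.

\bibitem{gm}
S.~J.~Garratt and M.~McGinley,
Entanglement and private information in many-body thermal states,
arXiv:2502.13218.

\bibitem{gau}
W.~Gautschi, \emph{Orthogonal Polynomials: Computation and Approximation},
Oxford University Press, 2004.

\bibitem{hir}
I.~I.~Hirschman, A convexity theorem for certain groups of transformations,
\emph{J.~Analyse Math.} \textbf{2} (1952) 209--218.

\bibitem{jun}
M.~Junge, R.~Renner, D.~Sutter, M.~M.~Wilde and A.~Winter,
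Universal recovery maps and approximate sufficiency of quantum relative
entropy, \emph{Ann.\ Henri Poincar\'e} \textbf{19} (2018) 2955--2978.

\bibitem{mss}
J.~Maldacena, S.~H.~Shenker and D.~Stanford, A bound on chaos,
\emph{J.~High Energy Phys.} \textbf{08} (2016) 106.

\bibitem{mat}
C.~Mattern, On probability estimation by exponential smoothing,
arXiv:1501.01202; Generalized probability smoothing, arXiv:1712.02151.

\bibitem{os}
M.~Ogata and H.~Shiba, Bethe-ansatz wave function, momentum distribution,
and spin correlation in the one-dimensional strongly correlated Hubbard
model, \emph{Phys.\ Rev.~B} \textbf{41} (1990) 2326--2338.

\bibitem{qmd}
M.~Qi, A.~Milekhin and L.~Delacr\'etaz,
Planckian bound on the local equilibration time, arXiv:2602.17638.

\end{thebibliography}

\end{document}
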